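\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Ke}{\mathcal K_e^n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}

\title{The inverse $L^p$-cosine transform of a norm\\ and the order of generating distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $p$-th power of a norm on $\R^n$, where $p>0$ is not an even integer, is the $L^p$-cosine transform of a distribution on the sphere. For $n\ge3$ we find the exact exponent of regularity, in every $L^q$, that convexity imposes on this distribution. As a result, Weil's generating distribution of a centrally symmetric convex body has order at most $\lfloor n/2\rfloor$, with equality for most bodies. On the H\"older scale the critical order is $n(n-2)/(2n-2)$. We also show that the radial function of every origin-symmetric convex body in $\R^n$ is the spherical Radon transform of a signed measure if and only if $n\le5$. In $\R^3$, the $p$-th power of every norm is the $L^p$-cosine transform of an integrable function if $0<p<1/4$, and this fails for $p>1/4$.
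\end{abstract}

\section{Introduction}
Many questions about sections and projections of convex bodies are answered by inverting one of the transforms
\[
T_p\varphi(x)=\int_{\Sn}|\ip{x}{\xi}|^p\varphi(\xi)\,d\xi,\qquad
R\varphi(x)=\int_{\Sn\cap x^\perp}\varphi(\xi)\,d\xi .
\]
The first is the \emph{$L^p$-cosine transform}, written $T$ when $p=1$. The second is the \emph{spherical Radon transform}. If $p>0$ is not an even integer, both act bijectively on smooth even functions and on even distributions. Let $K$ be an origin-symmetric convex body with support function $h_K$. Then $K$ is a \emph{zonoid} exactly when $T^{-1}h_K$ is a positive measure. The norm $h_K$ embeds isometrically in $L^p$ exactly when $T_p^{-1}h_K^p$ is positive, and the polar of $K$ is an \emph{intersection body} exactly when $R^{-1}(1/h_K)$ is positive. We refer to \cite{KoldBook,Schneider} for these facts.

For a general body these inverses are only distributions, and a basic question is how singular they can be. The distribution $\rho_K=T^{-1}h_K$ was introduced by Weil \cite{Weil} and is called the \emph{generating distribution} of $K$. Its \emph{order}, or degree, is the least integer $m$ for which $|\rho_K(\varphi)|\le C\|\varphi\|_{C^m}$. In the plane the order is always zero. Lonke \cite{LonkeDeg} constructed bodies in higher dimensions for which it is large. Upper bounds come from the $L^2$ theory of Strichartz \cite{Strichartz} and of Goodey and Weil \cite{GoodWeil}, by which $T^{-1}$ loses $(n+2)/2$ derivatives. A support function has $s$ derivatives in $L^2$ for every $s<3/2$, and in general no more. That theory therefore allows $\rho_K$ to act on the H\"older class $C^\sigma$ for $\sigma>(n-1)/2$. In the other direction, a single curved edge of the polar body forces $\sigma\ge n/2-1$. To our knowledge, neither the critical $\sigma$ nor the largest integer order in every dimension has been determined.

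For other values of $p$, inversion formulas are due to Koldobsky \cite{KoldHouston}; see also Rubin \cite{Rubin}. Lonke \cite{LonkeDer} used Koldobsky's formula to differentiate $T_p\varphi$ when $\varphi$ is continuous or bounded, and remarked that the general inverse problem had received little attention. For negative powers, the work on the Busemann--Petty problem determined when convexity makes the inverse \emph{positive}. The Fourier transform of $\|x\|^{-k}$, $0<k<n$, is positive for all norms if and only if $n\le k+3$ (see \cite{GKS,KoldBook}). This leaves open when the inverse is a measure at all.

In Section~2 we determine the exponent of regularity of the inverse transform of an arbitrary norm, for positive and negative $p$ and in every $L^q$. For $q=1$ the answer is governed by the number
\begin{equation}\label{sigman}
\sigma_n=\frac{n(n-2)}{2(n-1)}=\frac{n-1}{2}-\frac1{2(n-1)},
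\end{equation}
which lies strictly between the two bounds above. The worst norms are modelled on a Euclidean ball from which many small caps have been cut. Section~3 contains the applications, for $n\ge3$:
\begin{itemize}
\item The critical H\"older order of generating distributions is $\sigma_n$. The largest integer order is $\lfloor n/2\rfloor$, and most bodies attain it.
\item For an integer $0<k<n$, the Fourier transform of $\|x\|^{-k}$ is a measure for all norms if and only if $n\le 2k+3$. The case $k=1$ concerns $R^{-1}$.
\item In $\R^3$ every norm has a representation $\|x\|^p=T_p\varphi(x)$ with $\varphi\in L^1$ if $0<p<1/4$. For $p>1/4$ most norms have none.
\item The exponent $\sigma_n$ is the smoothness threshold for extending a function on segments to a continuous Minkowski additive functional on all convex bodies.
\end{itemize}

The upper bound rests on a decomposition of $h_K^p$ into smooth bumps, which we obtain from the logarithmic Laplace transform of $K$. This transform was applied to convex bodies by Klartag \cite{Klartag}, and its self-concordance was established by Bubeck and Eldan \cite{BE}. The supports of the bumps play the part of the Macbeath regions in economic cap coverings \cite{BL,AM}, and we count them by a volume argument of the kind used by Dudley \cite{Dudley}. The lower bound combines random signs with an overlap count in the manner of C\'ordoba \cite{Cordoba}.

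\section{Regularity of the inverse $L^p$-cosine transform}
From now on $n\ge3$, $p>-n$, and $p\notin\{0,2,4,\dots\}$. We write $B$ for the Euclidean unit ball and $\Ke$ for the space of origin-symmetric convex bodies with interior points, with the Hausdorff metric. This is a Baire space, and a property holds for \emph{most} bodies if it holds outside a meagre set. The functions $h_K$, $K\in\Ke$, are all the norms on $\R^n$.

The Fourier transform is $\hat g(\xi)=\int g(x)e^{-i\ip{x}{\xi}}dx$. The distribution $\widehat{h_K^p}$ is even and homogeneous of degree $-n-p$. Hence there is a unique even distribution $\rho_{K,p}$ on $\Sn$ such that
\begin{equation}\label{polar}
(\widehat{h_K^p},\Phi)=\int_0^\infty \rho_{K,p}\bigl(\Phi(r\,\cdot)\bigr)\,r^{-p-1}\,dr,
\qquad \Phi\in C_c^\infty(\R^n\setminus\{0\}).
\end{equation}
By Koldobsky's formulas \cite{KoldHouston,KoldBook}, there are nonzero constants $c_{n,p}$ with
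\begin{equation}\label{inverse}
\rho_{K,p}=c_{n,p}\,T_p^{-1}h_K^p\quad(p>0),\qquad \rho_{K,-1}=c_{n,-1}\,R^{-1}(1/h_K).
\end{equation}

We measure regularity by Littlewood--Paley pieces. Fix a smooth radial function $\beta\ge0$, supported in $\{1/2\le|x|\le2\}$, such that $\sum_{j\in\mathbb Z}\beta(2^{-j}x)=1$ for $x\ne0$. The part of $\widehat{h_K^p}$ at frequency $\lambda$ is the Fourier transform of $\beta(x/\lambda)h_K^p(x)$, that is,
\[
F_\lambda(\xi)=\lambda^{n+p}\,\widehat{\beta h_K^p}(\lambda\xi).
\]
Let $A=\{1\le|\xi|\le2\}$. A bound $\|F_\lambda\|_{L^q(A)}\le C\lambda^s$ says that $\rho_{K,p}$ belongs to the Besov space $B^{-s}_{q,\infty}(\Sn)$. Put $q_n=2(n-1)/n$ and
\[
\sigma(q)=\max\Bigl\{\sigma_n,\ \frac n2-\frac1q,\ (n-1)\Bigl(1-\frac1q\Bigr)\Bigr\}.
\]
The three terms give the maximum on $[1,q_n]$, $[q_n,2]$ and $[2,\infty]$, respectively.

\begin{thrm}\label{upper}
Let $K\in\Ke$ satisfy $D^{-1}B\subset K\subset DB$. If $1\le q\le\infty$ and $q\neq q_n$, then
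\[
\|F_\lambda\|_{L^q(A)}\le C\lambda^{p-1+\sigma(q)}\qquad(\lambda\ge2),
\]
where $C$ depends only on $n,p,q,\beta$ and $D$. For $q=q_n$ the same holds with an additional factor $\log\lambda$.
\end{thrm}

The exponent cannot be lowered for any $n$, $p$ or $q$.

\begin{thrm}\label{lower}
Let $1\le q\le\infty$. For most $K\in\Ke$,
\[
\limsup_{\lambda\to\infty}\lambda^{-s}\|F_\lambda\|_{L^q(A)}=\infty\qquad\text{for every }s<p-1+\sigma(q).
\]
\end{thrm}

For an integrable function $g$ put
\[
N_q(g,\lambda)=\|\hat g(\lambda\,\cdot)\|_{L^q(A)} .
\]
Both theorems compare $N_q(\beta h_K^p,\lambda)$ with $\lambda^{\sigma(q)-n-1}$. In the proof of Theorem~\ref{upper}, the signs $\lesssim$ and $\asymp$ hide constants that depend only on $n,p,q,\beta,D$ and the order of differentiation.

Write $h=h_K$, and let
\[
L(x)=\log\int_Ke^{\ip{x}{z}}dz,\qquad [v]_x^2=d^2L_x(v,v).
\]
Let $\nu_x$ be the probability measure on $K$ with density $e^{\ip xz-L(x)}$. Then $\nabla L(x)\in K$ is the barycenter of $\nu_x$, and $[v]_x^2$ is the variance of $\ip vz$ under $\nu_x$. In particular $[\,\cdot\,]_x$ is a Euclidean norm, and $[v]_x\le D|v|$.

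\begin{lem}\label{laplace}
There is $c>0$, depending only on $n$, such that for all $x\in\R^n$:
\begin{enumerate}
\item[\rm(i)] $0\le h(x)-\bigl(L(2x)-L(x)\bigr)\le n\log2$, and $[x]_x\lesssim1$.
\item[\rm(ii)] $|d^kL_x(v_1,\dots,v_k)|\lesssim[v_1]_x\cdots[v_k]_x$ for $k\ge2$.
\item[\rm(iii)] If $[y-x]_x\le c$, or if $y=tx$ with $1\le t\le4$, then $[v]_y\asymp[v]_x$ for all $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $z_0\in K$ with $\ip{x}{z_0}=h(x)$, and put
\[
I(t)=\int_Ke^{t\ip{x}{z-z_0}}dz=e^{L(tx)-th(x)},\qquad t>0 .
\]
This function is nonincreasing. Restricting the integral to $(K+z_0)/2\subset K$ gives $I(2t)\ge2^{-n}I(t)$. The difference in (i) equals $\log(I(1)/I(2))$, so it lies in $[0,n\log2]$. The nonnegative variable $Y=\ip{x}{z_0-z}$ satisfies $\int e^{Y/2}d\nu_x=I(1/2)/I(1)\le2^n$. This bounds its variance, which is $[x]_x^2$.

The derivative in (ii) is a joint cumulant under $\nu_x$. It is therefore a fixed linear combination of products of central moments, in which each $v_i$ occurs once. Since $\nu_x$ is log-concave, Borell's lemma \cite{Borell} bounds the $L^k(\nu_x)$ norm of an affine function by a constant $C_k$ times its $L^2(\nu_x)$ norm. H\"older's inequality now gives (ii).

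The case $k=3$ shows that the derivative of $x\mapsto\log[v]_x$ in a direction $w$ is at most $C[w]_x$ in absolute value. Take first $v=w=y-x$. Then $t\mapsto1/[w]_{x+tw}$ is $C$-Lipschitz, so $[w]_{x+tw}\le2[w]_x$ on $[0,1]$ provided $[w]_x\le1/(2C)$. Integrating along the segment, now with arbitrary $v$, proves the first case of (iii). The second follows by integrating along the ray, because $[x]_{tx}=[tx]_{tx}/t\lesssim1$ by (i).
\end{proof}

The next lemma is the main step. It splits $\beta h^p$ into pieces whose $L^1$ and $L^2$ bounds move in opposite directions.

\begin{lem}\label{pieces}
There is a uniformly convergent expansion $\beta h^p=u_*+\sum_\tau u_\tau$, where $\tau$ runs over the powers of two from some $\tau_0\ge2$ on, with the following properties. All terms are smooth and supported in $\supp\beta$, and all derivatives of $u_*$ are $\lesssim1$. For $\lambda\ge1$ and $a=\lambda/\tau$,
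\begin{align}
N_1(u_\tau,\lambda)&\lesssim\lambda^{-(n+4)/2}\,a^{-(n-2)/2}\,(1+a)^{-2},\label{N1}\\
N_2(u_\tau,\lambda)&\lesssim\lambda^{-(n+3)/2}\,a^{1/2}\,(1+a)^{-2}.\label{N2}
\end{align}
\end{lem}

\begin{proof}
\emph{The expansion.} Put
\[
G_\tau(x)=\frac{L(2\tau x)-L(\tau x)}{\tau},\qquad |v|_{x,\tau}^2=|v|^2+\tau^2[v]_{\tau x}^2 .
\]
By Lemma~\ref{laplace}(i), $0\le h-G_\tau\le(n\log2)/\tau$. Choose a power of two $\tau_0\geq2$, depending only on $n$ and $D$, such that $G_\tau\ge h/2$ on $\supp\beta$ for $\tau\ge\tau_0$. Set
\[
u_*=\beta G_{\tau_0}^p,\qquad u_\tau=\beta\,(G_{2\tau}^p-G_\tau^p).
\]
The series telescopes and converges uniformly to $\beta h^p$.

Call a function $g$, which may depend on $\tau$, \emph{tame} if
\[
|d^kg_x(v_1,\dots,v_k)|\lesssim|v_1|_{x,\tau}\cdots|v_k|_{x,\tau}\qquad(x\in\supp\beta,\ k\ge0),
\]
uniformly in $\tau$. By Lemma~\ref{laplace}(ii) and (iii), the functions $\tau G_\tau$ and $\tau G_{2\tau}$ satisfy these inequalities for $k\ge2$. Since $|\nabla G_\tau|\le3D$, it follows that $G_\tau$ and $G_{2\tau}$ are tame. This also gives the assertion about $u_*$.

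The function $\tau(G_{2\tau}-G_\tau)$ is tame as well. Only $k=1$ remains to be checked. We have
\[
\nabla G_{2\tau}-\nabla G_\tau=2\bigl(\nabla L(4\tau x)-\nabla L(2\tau x)\bigr)-\bigl(\nabla L(2\tau x)-\nabla L(\tau x)\bigr),
\]
and for every $y$,
\[
|\ip{\nabla L(2y)-\nabla L(y)}{v}|\le\int_1^2[y]_{ty}[v]_{ty}\,dt\lesssim[v]_y .
\]
So the derivative of $G_{2\tau}-G_\tau$ in the direction $v$ is $\lesssim[v]_{\tau x}\le|v|_{x,\tau}/\tau$, as required. Finally,
\[
\tau u_\tau=\beta\cdot\tau(G_{2\tau}-G_\tau)\cdot\int_0^1p\bigl((1-s)G_\tau+sG_{2\tau}\bigr)^{p-1}ds .
\]
On $\supp\beta$ the base of the power stays in a fixed compact subinterval of $(0,\infty)$. The product and chain rules show that $\tau u_\tau$ is tame.

\emph{A covering by ellipsoids.} Fix $\tau$. By Lemma~\ref{laplace}(iii) the norms $|\cdot|_{x,\tau}$ are \emph{slowly varying}: $|\cdot|_{y,\tau}\asymp|\cdot|_{x,\tau}$ whenever $|y-x|_{x,\tau}\le c$. We use the standard partition of unity for such a family \cite[Lemma~18.4.4]{Hormander}. For a small constant $c_0\le\min(c,1/4)$, it provides ellipsoids
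\[
Q_\nu=\{x:|x-x_\nu|_{x_\nu,\tau}<c_0\}
\]
that cover $\R^n$ with bounded overlap, and functions $\phi_\nu\in C_c^\infty(Q_\nu)$ with $\sum\phi_\nu=1$. The derivatives of $\phi_\nu$ of each order are bounded with respect to $|\cdot|_{x_\nu,\tau}$. All these bounds depend only on $n$ and on the constants of slow variation, so they are independent of $\tau$.

Keep only the ellipsoids that meet $\supp\beta$. They lie in $3B$, and their centers satisfy $|x_\nu|\ge1/4$. Let $W_\nu=(I+\tau^2d^2L_{\tau x_\nu})^{-1/2}$, and denote its eigenvalues by $w_{\nu,1}\le\dots\le w_{\nu,n}\le1$. Up to the factor $c_0$ these are the semiaxes of $Q_\nu$. Then
\begin{equation}\label{axes}
w_{\nu,1}\gtrsim1/\tau,\qquad w_{\nu,n}\gtrsim1 .
\end{equation}
The first bound holds because $[v]_x\le D|v|$. The second holds because $|x_\nu|_{x_\nu,\tau}\lesssim1$, by Lemma~\ref{laplace}(i).

The map $x\mapsto x+\nabla L(\tau x)$ is the gradient of a strictly convex function, so it is injective. It sends $3B$ into $3B+K$. By Lemma~\ref{laplace}(iii), its Jacobian on $Q_\nu$ is comparable to
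\[
\det(I+\tau\,d^2L_{\tau x_\nu})\asymp\prod_{i=1}^n\Bigl(1+\frac1{\tau w_{\nu,i}^2}\Bigr).
\]
Since the overlap is bounded, the sum of these products, weighted by the volumes $|Q_\nu|$, is $\lesssim1$. For a dyadic number $w\le1$, let $J_w=\{\nu:w\le w_{\nu,1}<2w\}$. For $\nu\in J_w$ the factor with $i=1$ is at least $1/(4\tau w^2)$. Hence
\begin{equation}\label{count}
\sum_{\nu\in J_w}|Q_\nu|\prod_{i=2}^{n-1}\Bigl(1+\frac1{\tau w_{\nu,i}^2}\Bigr)\lesssim\tau w^2 .
\end{equation}
Put $u_{\tau,w}=\sum_{\nu\in J_w}\phi_\nu u_\tau$, so that $u_\tau=\sum_wu_{\tau,w}$.

\emph{The $L^2$ bound.} By \eqref{count}, $u_{\tau,w}$ vanishes outside a set of volume $\lesssim\tau w^2$. Its partial derivatives of order $k$ are $\lesssim\tau^{-1}w^{-k}$. Plancherel's theorem, applied with $k=0$ and $k=4$, gives
\begin{equation}\label{N2w}
N_2(u_{\tau,w},\lambda)\lesssim\lambda^{-n/2}\tau^{-1/2}\,w\,(1+\lambda w)^{-4}.
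\end{equation}

\emph{The $L^1$ bound.} The substitution $x=x_\nu+W_\nu y$ turns $\tau\phi_\nu u_\tau$ into a function supported in $B$ whose derivatives are all $\lesssim1$. Therefore
\[
|\widehat{\phi_\nu u_\tau}(\xi)|\lesssim\tau^{-1}|Q_\nu|\,(1+|W_\nu\xi|)^{-2n-2}.
\]
Use orthonormal coordinates that diagonalize $W_\nu$. If $\nu\in J_w$ and $|\xi|\ge\lambda$, the last factor is at most
\[
(1+\lambda w)^{-4}\prod_{i=2}^n(1+w_{\nu,i}|\xi_i|)^{-2}.
\]
Integrate over $|\xi_1|\le2\lambda$ and over all $\xi_2,\dots,\xi_n$, and divide by $\lambda^n$. This gives
\[
N_1(\phi_\nu u_\tau,\lambda)\lesssim\tau^{-1}|Q_\nu|\,(1+\lambda w)^{-4}\,\lambda^{1-n}\prod_{i=2}^nw_{\nu,i}^{-1}.
\]
Here $w_{\nu,n}^{-1}\lesssim1$ by \eqref{axes}. For the other factors use $w_{\nu,i}^{-1}\le\tau^{1/2}\bigl(1+1/(\tau w_{\nu,i}^2)\bigr)$. Summing with \eqref{count}, we obtain
\begin{equation}\label{N1w}
N_1(u_{\tau,w},\lambda)\lesssim\lambda^{1-n}\tau^{(n-2)/2}\,w^2\,(1+\lambda w)^{-4}.
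\end{equation}

By \eqref{axes}, only values of $w$ with $\lambda w\gtrsim a$ occur. Over these values,
\[
\sum_w(\lambda w)^j(1+\lambda w)^{-4}\lesssim(1+a)^{-2}\qquad(j=1,2).
\]
Thus \eqref{N1w} and \eqref{N2w} give \eqref{N1} and \eqref{N2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
The Fourier transform of $u_*$ decays rapidly, so this term can be ignored. Let first $1\le q\le2$, and put $\theta=2/q-1$. H\"older's inequality gives $N_q\le N_1^\theta N_2^{1-\theta}$. By Lemma~\ref{pieces},
\begin{equation}\label{Nq}
N_q(u_\tau,\lambda)\lesssim\lambda^{-n/2-1-1/q}\,a^{\gamma}(1+a)^{-2},\qquad \gamma=\frac n2-\frac{n-1}q\le\frac12 .
\end{equation}
We sum over the geometric sequence $a=\lambda/\tau$. If $q>q_n$, then $\gamma>0$, and the sum is $\lesssim\lambda^{-n/2-1-1/q}=\lambda^{\sigma(q)-n-1}$.

If $q\le q_n$, split the sum at $a_0=\lambda^{-1/(n-1)}$. For $a\le a_0$ use $N_q\lesssim N_2$ and \eqref{N2}. These terms contribute at most a constant times
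\[
\lambda^{-(n+3)/2}a_0^{1/2}=\lambda^{\sigma_n-n-1}.
\]
For $a>a_0$ use \eqref{Nq}. If $q<q_n$, then $\gamma<0$, and these terms contribute at most a constant times
\[
\lambda^{-n/2-1-1/q}a_0^\gamma=\lambda^{\sigma_n-n-1}.
\]
If $q=q_n$, then $\gamma=0$, and the same bound holds with a factor $\log\lambda$.

For $q=\infty$, let $h_\epsilon$ be a mollification of $h$. It is convex with $|\nabla h_\epsilon|\le D$, so $\int_{3B}|\Delta h_\epsilon|=\int_{3B}\Delta h_\epsilon\lesssim1$ by the divergence theorem. Hence $\|\Delta(\beta h_\epsilon^p)\|_1\lesssim1$ for small $\epsilon$, and in the limit $N_\infty(\beta h^p,\lambda)\lesssim\lambda^{-2}$. For $2<q<\infty$ we conclude that
\[
N_q\le N_2^{2/q}N_\infty^{1-2/q}\lesssim\lambda^{-2-(n-1)/q}=\lambda^{\sigma(q)-n-1}.\qedhere
\]
\end{proof}

We turn to the examples. Put $d=n-1$ and write $x=(y,t)\in\R^d\times\R$. Let $\mathcal G$ be the class of $2$-Lipschitz functions $g:\R^d\to[0,1]$, supported in the unit ball, for which $g(y)+|y|^2$ is convex. For $g\in\mathcal G$ let
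\[
f_g(y,t)=|t|^p\,g(y/t),\qquad f_g(y,0)=0 .
\]
This function is even, homogeneous of degree $p$, and continuous away from the origin.

\begin{lem}\label{perturb}
Let $h$ be a norm that is smooth away from the origin, with $d^2h_x$ positive definite on $x^\perp$ for all $x\ne0$. If $\epsilon p>0$ and $|\epsilon|$ is small enough, then $(h^p+\epsilon f_g)^{1/p}$ is a norm for every $g\in\mathcal G$.
\end{lem}

\begin{proof}
The function $k(y)=h(y,1)$ has a uniformly positive definite Hessian on $|y|\le2$. Put $\Theta(y,u)=(k(y)^p+u)^{1/p}$. Suppose that $g$ is smooth, with $|g|\le1$, $|\nabla g|\le2$ and $d^2g\ge-2I$. The Hessian of $\Theta(y,\epsilon g(y))$ equals
\[
d^2k+\epsilon\,\Theta_u\,d^2g+O(|\epsilon|),
\]
and $0\le\epsilon\Theta_u\le C|\epsilon|$. It is therefore positive definite on $|y|\le2$ for small $|\epsilon|$, uniformly in $g$. By mollification, $\Theta(y,\epsilon g(y))$ is convex on $|y|<2$ for every $g\in\mathcal G$.

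The even, $1$-homogeneous function $(h^p+\epsilon f_g)^{1/p}$ is thus locally convex on $\{|y|<2|t|\}$. It equals $h$ on $\{|y|>|t|\}$. So it is convex on every segment that misses the origin, and by continuity on every segment. It is positive away from the origin when $|\epsilon|$ is small.
\end{proof}

\begin{lem}\label{examples}
Let $\kappa>0$, and suppose that $N_q(\beta f_g,\lambda)\le C\lambda^{-\kappa}$ for all $g\in\mathcal G$ and all $\lambda\ge1$. Then $\kappa\le n+1-\sigma(q)$.
\end{lem}

\begin{proof}
In this proof the constants are independent of $g$ and $\lambda$, and $\lambda$ is large.

We first change the cutoff. By homogeneity, the assumed bound also holds for $U=\sum_{j=0}^2\beta(2^{-j}\cdot)f_g$, which equals $f_g$ on $\{1\le|x|\le4\}$. If $\chi$ is smooth and supported in this set, then $\widehat{\chi f_g}=(2\pi)^{-n}\hat\chi*\hat U$. In this convolution, a translation by $|\zeta|\le\lambda/2$ moves $\lambda A$ into $\{\lambda/2\le|\xi|\le4\lambda\}$. The remaining translations contribute a rapidly decreasing term, since $\hat U$ is bounded. By Minkowski's inequality, $N_q(\chi f_g,\lambda)\lesssim\lambda^{-\kappa}$.

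Fix a smooth function $b\ge0$, not identically zero, with compact support in $(1,2)$. Choose $\chi$ so that $\chi(y,t)=b(t)t^{-p-d}$ for $|y|\le2$. The value of $\widehat{\chi f_g}$ at the point $\lambda(\omega,-s)$ is then
\[
S_\lambda g(\omega,s)=\int_1^2b(t)\,e^{i\lambda st}\,\hat g(\lambda t\omega)\,dt .
\]
The set $\Omega=\{(\omega,s):1\le|\omega|\le2,\ |s|\le3\}$ lies in $A\cup2A$. Hence
\begin{equation}\label{assumed}
\|S_\lambda g\|_{L^q(\Omega)}\lesssim\lambda^{-\kappa}\qquad(g\in\mathcal G).
\end{equation}
We test this inequality on three examples, one for each term of $\sigma(q)$.

\emph{A flat edge.} Write $y=(y_1,y')$ and let $g(y)=c|y_1|\chi_1(y_1)\chi_2(y')$. Here $\chi_1,\chi_2\ge0$ are smooth, have small supports, and equal $1$ near the origin. The function $g$ is the maximum of two smooth functions, so $g\in\mathcal G$ for small $c>0$. Integration by parts gives
\[
\hat g(\eta)=c\bigl(-2\eta_1^{-2}+O(|\eta_1|^{-3})\bigr)\hat\chi_2(\eta').
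\]
Thus $|S_\lambda g|\gtrsim\lambda^{-2}$ when $1\le\omega_1\le3/2$ and $|\omega'|,|s|\le c'/\lambda$, for a small constant $c'$. This set has measure $\asymp\lambda^{-d}$. Therefore
\begin{equation}\label{k1}
\kappa\le2+\frac{n-1}q .
\end{equation}

\emph{One cap.} For $0<a\le1$ let $g_a(y)=(a^2-|y|^2)_+$. The Fourier transform of $g_1$ is a constant multiple of $|\eta|^{-d/2-1}J_{d/2+1}(|\eta|)$. By the asymptotic formula for Bessel functions,
\[
\hat g_1(\eta)=c_d|\eta|^{-(d+3)/2}\bigl(\cos(|\eta|-\vartheta_d)+O(|\eta|^{-1})\bigr),\qquad c_d\ne0 .
\]
Put $H=a^{d+2}(a\lambda)^{-(d+3)/2}$. Since $\hat g_a(\eta)=a^{d+2}\hat g_1(a\eta)$, the function $S_\lambda g_a(\omega,s)$ equals $c_dH|\omega|^{-(d+3)/2}$ times
\[
\int_1^2b(t)\,t^{-(d+3)/2}e^{i\lambda st}\cos(a\lambda|\omega|t-\vartheta_d)\,dt+O\Bigl(\frac1{a\lambda}\Bigr).
\]
Suppose that $\bigl|s-a|\omega|\bigr|\le1/(2\lambda)$, and write the cosine as a sum of two exponentials. In one of the resulting integrals the phase stays within $1$ of $\vartheta_d$, so that integral is $\gtrsim1$ in modulus. The other has frequency at least $2a\lambda-1/2$, so it is $O(1/(a\lambda))$. Consequently, if $a\lambda$ is large,
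\begin{equation}\label{onecap}
|S_\lambda g_a(\omega,s)|\gtrsim H\qquad\text{for }1\le|\omega|\le2,\quad\bigl|s-a|\omega|\bigr|\le\frac1{2\lambda}.
\end{equation}
We have $g_1\in\mathcal G$, because $g_1+|y|^2=\max(1,|y|^2)$. The set in \eqref{onecap} has measure $\asymp1/\lambda$. Taking $a=1$ in \eqref{assumed} gives
\begin{equation}\label{k2}
\kappa\le\frac n2+1+\frac1q .
\end{equation}

\emph{Many caps.} Now let $a=\lambda^{-1/d}$. Since $d\ge2$, the product $a\lambda$ is large. Choose $M\asymp a^{-d}=\lambda$ points $y_j$ with $|y_j|\le1/2$ and with mutual distances at least $2a$. For every set $J$ of indices, the function $g_J=\sum_{j\in J}g_a(\cdot-y_j)$ belongs to $\mathcal G$. Indeed, the summands are positive on disjoint sets, so $g_J+|y|^2$ is the maximum of $|y|^2$ and of the affine functions $a^2-|y-y_j|^2+|y|^2$, $j\in J$.

For any signs $\varepsilon_j$, the function $g_\varepsilon=\sum_j\varepsilon_jg_a(\cdot-y_j)$ is a difference of two functions $g_J$. By \eqref{assumed}, $\|S_\lambda g_\varepsilon\|_{L^1(\Omega)}\lesssim\lambda^{-\kappa}$. On the other hand,
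\[
S_\lambda g_\varepsilon(\omega,s)=\sum_j\varepsilon_j\,S_\lambda g_a\bigl(\omega,s-\ip{y_j}{\omega}\bigr).
\]
The average of $|\sum\varepsilon_jz_j|$ over all choices of signs is at least $\max_j|z_j|$. Hence \eqref{onecap} yields
\begin{equation}\label{union}
\lambda^{-\kappa}\gtrsim H\,\Bigl|\bigcup_jE_j\Bigr|,
\end{equation}
where $E_j$ is the set of $(\omega,s)\in\Omega$ with $\bigl|s-\ip{y_j}{\omega}-a|\omega|\bigr|\le1/(2\lambda)$.

Each $E_j$ has measure $\asymp1/\lambda$. On $E_i\cap E_j$ we have $|\ip{y_i-y_j}{\omega}|\le1/\lambda$, so $|E_i\cap E_j|\lesssim\lambda^{-2}|y_i-y_j|^{-1}$ for $i\ne j$. The points are $2a$-separated and $d\ge2$, so for each $i$,
\[
\sum_{j\ne i}|y_i-y_j|^{-1}\lesssim a^{-d}\int_{|y|\le2}\frac{dy}{|y|}\lesssim\lambda .
\]
It follows that $\sum_j|E_j|\asymp1$ and $\sum_{i,j}|E_i\cap E_j|\lesssim1$. By the Cauchy--Schwarz inequality, $|\bigcup E_j|\gtrsim1$. Since $H=\lambda^{-(d+3)/2-(d+1)/(2d)}$, inequality \eqref{union} gives
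\begin{equation}\label{k3}
\kappa\le\frac n2+1+\frac n{2(n-1)}=n+1-\sigma_n .
\end{equation}
The bounds \eqref{k1}, \eqref{k2} and \eqref{k3} together are the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
For a rational number $\kappa>n+1-\sigma(q)$ and a positive integer $m$, let
\[
\mathcal A_{\kappa,m}=\{K\in\Ke:N_q(\beta h_K^p,\lambda)\le m\lambda^{-\kappa}\text{ for all }\lambda\ge1\}.
\]
This set is closed. Suppose that it has an interior point. Bodies with smooth support function and positive radii of curvature are dense \cite{Schneider}, so we may assume that the support function $h$ of this interior point satisfies the hypothesis of Lemma~\ref{perturb}. For one sufficiently small $\epsilon$, all the norms $(h^p+\epsilon f_g)^{1/p}$, $g\in\mathcal G$, are then support functions of members of $\mathcal A_{\kappa,m}$. By subtraction,
\[
N_q(\beta f_g,\lambda)\le2m|\epsilon|^{-1}\lambda^{-\kappa}\qquad(g\in\mathcal G,\ \lambda\ge1).
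\]
This contradicts Lemma~\ref{examples}. So each $\mathcal A_{\kappa,m}$ is nowhere dense. Every body outside the union of these countably many sets has the stated property.
\end{proof}

\section{Application to zonoids and intersection bodies}
For $\sigma\ge0$, let $C^\sigma$ be the H\"older class, understood as the class of $\sigma$ times continuously differentiable functions when $\sigma$ is an integer. A distribution $\rho$ on $\Sn$ is \emph{$C^\sigma$-bounded} if $|\rho(\varphi)|\le C\|\varphi\|_{C^\sigma}$ for all smooth $\varphi$. The $C^0$-bounded distributions are the finite signed measures.

\begin{thrm}\label{order}
For every $K\in\Ke$, the generating distribution $\rho_K$ is $C^\sigma$-bounded for all $\sigma>\sigma_n$. For most $K$, it is not $C^\sigma$-bounded for any $\sigma<\sigma_n$. In particular, $\rho_K$ always has order at most $\lfloor n/2\rfloor$, and for most $K$ its order is exactly $\lfloor n/2\rfloor$.
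\end{thrm}

\begin{thrm}\label{measure}
If $p<1-\sigma_n$, then $\rho_{K,p}$ is an integrable function for every $K\in\Ke$, and it belongs to $L^q(\Sn)$ whenever $\sigma(q)<1-p$. If $p>1-\sigma_n$, then for most $K$ it is not a measure. In particular:
\begin{enumerate}
\item[\rm(a)] The radial function of every origin-symmetric convex body in $\R^5$ is the spherical Radon transform of a function that lies in $L^q$ for all $q<2$. For $n\ge6$, the radial function of most such bodies is not the Radon transform of any finite signed measure.
\item[\rm(b)] Let $0<k<n$ be an integer. The Fourier transform of $\|x\|^{-k}$ is a measure away from the origin for every norm on $\R^n$ if and only if $n\le2k+3$.
\item[\rm(c)] If $0<p<1/4$, then for every norm on $\R^3$ there is $\varphi\in L^1(\mathbb S^2)$ such that
\[
\|x\|^p=\int_{\mathbb S^2}|\ip x\xi|^p\varphi(\xi)\,d\xi\qquad(x\in\R^3).
\]
If $n=3$ and $p>1/4$, or if $n\ge4$ and $p>0$, most norms admit no such representation, even with a finite signed measure in place of $\varphi$.
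\end{enumerate}
\end{thrm}

Both theorems follow from Section~2 by standard Littlewood--Paley arguments, which we include.

\begin{lem}\label{transfer}
Let $K\in\Ke$, $\rho=\rho_{K,p}$ and $\sigma\ge0$. All bounds below refer to $\lambda\ge2$.
\begin{enumerate}
\item[\rm(i)] If $\|F_\lambda\|_{L^q(A)}\le C\lambda^s$ with $s<0$, then $\rho\in L^q(\Sn)$.
\item[\rm(ii)] If $\|F_\lambda\|_{L^1(A)}\le C\lambda^s$ with $s<\sigma$, then $\rho$ is $C^\sigma$-bounded.
\item[\rm(iii)] If $\rho$ is $C^\sigma$-bounded, then $\|F_\lambda\|_{L^1(A)}\le C\lambda^\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F=\widehat{h_K^p}$. In the sense of tempered distributions, $F=F_*+\sum_{j\ge1}F_{2^j}$. Here $F_*$ is the Fourier transform of an integrable function, so it is bounded. In case (i) the series converges in $L^q(A)$, and \eqref{polar} shows that $\rho\in L^q$.

For (ii), fix $\psi\in C_c^\infty((1,2))$ with $\int\psi(r)r^{-p-1}dr=1$, and put $\Phi(\xi)=\psi(|\xi|)\varphi(\xi/|\xi|)$. By \eqref{polar}, $\rho(\varphi)=(F,\Phi)$. Choose $\tilde\beta\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on $\supp\beta$, and define $\Phi_\lambda$ by $\hat\Phi_\lambda=\tilde\beta(\cdot/\lambda)\hat\Phi$. Then $(F_\lambda,\Phi)=(F_\lambda,\Phi_\lambda)$. The function $\Phi_\lambda$ is the convolution of $\Phi$ with a Schwartz kernel at scale $1/\lambda$, all of whose moments vanish. Hence, for every $N$,
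\[
\|\Phi_\lambda\|_\infty\le C\lambda^{-\sigma}\|\varphi\|_{C^\sigma},\qquad
\|\Phi_\lambda\|_{L^1(\R^n\setminus A)}\le C_N\lambda^{-N}\|\varphi\|_\infty .
\]
Since $|F_\lambda|\le C\lambda^{n+p}$ everywhere, we get $|(F_\lambda,\Phi)|\le C\lambda^{s-\sigma}\|\varphi\|_{C^\sigma}$. Summing over $\lambda=2^j$ proves (ii).

For (iii), write $F_\lambda=k_\lambda*F$, where $k_\lambda(\xi)=(2\pi)^{-n}\lambda^n\hat\beta(\lambda\xi)$. Choose $\chi\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ near $A$. The tempered distribution $(1-\chi)F$ vanishes near $A$, so its convolution with $k_\lambda$ is bounded on $A$, uniformly in $\lambda$. If $g$ is supported in $A$ and $|g|\le1$, then \eqref{polar} and the hypothesis give
\[
|(k_\lambda*(\chi F),g)|=|(F,\chi\cdot(k_\lambda*g))|\le C\|k_\lambda*g\|_{C^\sigma}\le C\lambda^\sigma .
\]
Taking the supremum over $g$ completes the proof.
\end{proof}

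\begin{proof}[Proof of Theorem~\ref{order}]
By \eqref{inverse}, $\rho_K$ is a constant multiple of $\rho_{K,1}$. Take $p=q=1$. Theorem~\ref{upper} and Lemma~\ref{transfer}(ii) give the first assertion. Theorem~\ref{lower} and Lemma~\ref{transfer}(iii) give the second. The last follows because $\lfloor n/2\rfloor-1<\sigma_n<\lfloor n/2\rfloor$ for $n\ge3$, by \eqref{sigman}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{measure}]
Integrability follows from Theorem~\ref{upper} and Lemma~\ref{transfer}(i). The negative assertion follows from Theorem~\ref{lower} with $q=1$ and Lemma~\ref{transfer}(iii) with $\sigma=0$.

For $p=-k$, the condition $p<1-\sigma_n$ reads $k+1>\sigma_n$. Since $\sigma_n$ is not an integer, equality never occurs. The condition is equivalent to $k+1\ge\lfloor n/2\rfloor$, that is, to $n\le2k+3$. This proves (b).

The radial function of the polar of $K$ is $1/h_K$, and polarity is a homeomorphism of $\Ke$. So (a) is the case $k=1$, by \eqref{inverse}. For $n=5$ we have $\sigma_5=15/8$, and $\sigma(q)<2$ exactly when $q<2$. Finally, (c) follows from \eqref{inverse}, because $\sigma_3=3/4$ and $\sigma_n>1$ for $n\ge4$.
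\end{proof}

\noindent{\bf Remark}\quad The borderline cases $\sigma=\sigma_n$ and $p=1-\sigma_n$ are not decided here. Nor do we know whether the logarithm in Theorem~\ref{upper} is needed at $q=q_n$. None of these cases affects the statements about integer orders and integer powers.

\medskip
Theorem~\ref{order} has a dual form. A continuous functional $V$ on the compact convex subsets of $\R^n$ is \emph{Minkowski additive} if $V(K+M)=V(K)+V(M)$. The even, translation invariant functionals of this kind are the even continuous translation invariant valuations of degree one. Each is determined by its values on segments, which form its Klain function \cite{Klain}. In the plane every continuous even function arises in this way. In higher dimensions the smoothness that guarantees an extension is as follows.

\begin{thrm}
If $\sigma>\sigma_n$, then for every even $\varphi\in C^\sigma(\Sn)$ there is a continuous, even, translation invariant, Minkowski additive functional $V$ such that
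\[
V([-u,u])=\varphi(u)\qquad(u\in\Sn).
\]
If $0\le\sigma<\sigma_n$, there is an even $\varphi\in C^\sigma(\Sn)$ for which no such functional exists.
\end{thrm}

\begin{proof}
Let $\sigma_n<\sigma'<\sigma$, and choose smooth even functions $\varphi_j$ that converge to $\varphi$ in $C^{\sigma'}$. The functionals $V_j(M)=\int_{\Sn}h_M\,T^{-1}\varphi_j$ have the required properties for $\varphi_j$. With $K=\frac12(M-M)+B$, we have $V_j(M)=\rho_K(\varphi_j)-\rho_B(\varphi_j)$. The constants in Theorem~\ref{upper}, and hence those obtained in Lemma~\ref{transfer}(ii), depend on $K$ only through $D$. So $V_j$ converges uniformly on bounded families of sets, and its limit is the desired functional.

Conversely, suppose that a functional $V_\varphi$ exists for every even $\varphi\in C^\sigma$. By additivity and continuity, its value on a zonoid with generating measure $\mu$ is $\int\varphi\,d\mu$. If $K\in\Ke$ has a smooth support function, then $\rho_K$ is a smooth function. Its positive and negative parts generate zonoids $Z_+$ and $Z_-$ with $K+Z_-=Z_+$. Hence $V_\varphi(K)=\int\varphi\rho_K$.

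Each $V_\varphi$ is bounded on the compact family of compact convex subsets of $B$. By the uniform boundedness principle, $|\rho_K(\varphi)|\le C\|\varphi\|_{C^\sigma}$, with one constant $C$ for all $K\subset B$ in $\Ke$ with smooth support function. For smooth $\varphi$ this inequality passes to all $K\subset B$ in $\Ke$ by approximation. Thus every generating distribution is $C^\sigma$-bounded, and Theorem~\ref{order} gives $\sigma\ge\sigma_n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} A.~Abdelkader and D.~M. Mount, \emph{Convex approximation and the Hilbert geometry}, arXiv:2607.28885.
\bibitem{BL} I.~B\'ar\'any and D.~G. Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika \textbf{35} (1988), 274--291.
\bibitem{Borell} C.~Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. \textbf{12} (1974), 239--252.
\bibitem{BE} S.~Bubeck and R.~Eldan, \emph{The entropic barrier: exponential families, log-concave geometry, and self-concordance}, Math. Oper. Res. \textbf{44} (2019), 264--276.
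\bibitem{Cordoba} A.~C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.
\bibitem{Dudley} R.~M. Dudley, \emph{Metric entropy of some classes of sets with differentiable boundaries}, J. Approx. Theory \textbf{10} (1974), 227--236.
\bibitem{GKS} R.~J. Gardner, A.~Koldobsky and T.~Schlumprecht, \emph{An analytic solution to the Busemann--Petty problem on sections of convex bodies}, Ann. of Math. \textbf{149} (1999), 691--703.
\bibitem{GoodWeil} P.~Goodey and W.~Weil, \emph{Centrally symmetric convex bodies and the spherical Radon transform}, J. Differential Geom. \textbf{35} (1992), 675--688.
\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, Berlin, 1985.
\bibitem{Klain} D.~A. Klain, \emph{Even valuations on convex bodies}, Trans. Amer. Math. Soc. \textbf{352} (2000), 71--93.
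\bibitem{Klartag} B.~Klartag, \emph{On convex perturbations with a bounded isotropic constant}, Geom. Funct. Anal. \textbf{16} (2006), 1274--1290.
\bibitem{KoldHouston} A.~Koldobsky, \emph{Inverse formula for the Blaschke--Levy representation}, Houston J. Math. \textbf{23} (1997), 95--108.
\bibitem{KoldBook} A.~Koldobsky, \emph{Fourier Analysis in Convex Geometry}, Amer. Math. Soc., Providence, 2005.
\bibitem{LonkeDeg} Y.~Lonke, \emph{On the degree of generating distributions of centrally symmetric convex bodies}, Arch. Math. \textbf{69} (1997), 343--349.
\bibitem{LonkeDer} Y.~Lonke, \emph{Derivatives of the $L^p$-cosine transform}, Adv. Math. \textbf{176} (2003), 175--186.
\bibitem{Rubin} B.~Rubin, \emph{Intersection bodies and generalized cosine transforms}, Adv. Math. \textbf{218} (2008), 696--727.
\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.
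\bibitem{Strichartz} R.~S. Strichartz, \emph{$L^p$ estimates for Radon transforms in Euclidean and non-Euclidean spaces}, Duke Math. J. \textbf{48} (1981), 699--727.
\bibitem{Weil} W.~Weil, \emph{Centrally symmetric convex bodies and distributions}, Israel J. Math. \textbf{24} (1976), 352--367.
\end{thebibliography}

\end{document}
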